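\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Pq}{\mathcal{P}_q}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fun}{\mathcal{F}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\tw}{{(1)_q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}

\title{Ext-algebras of quantum Frobenius twists in arbitrary characteristic}
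\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the Ext-groups between the quantum Frobenius twists of any two strict polynomial functors in terms of classical Ext-groups, over every field and at roots of unity of odd or even order. This proves a conjecture of Deturck. The isomorphism is natural, preserves cup products and Yoneda products, and extends to iterated twists. In particular, the Yoneda algebra of every iterated twist of the identity functor is commutative. The main tool is the Koszul resolution of the truncated quantum symmetric algebra.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic $p\ge0$, let $q\in\kk^\times$, and put $v=q^2$. We assume that
\[
1+v+\cdots+v^{\ell-1}=0
\]
for some $\ell\ge2$, and we take $\ell$ minimal. So either $v$ is a root of unity of order $\ell$, or $v=1$ and $\ell=p$. The quantum Frobenius morphism $S_q(n,d\ell)\to S_1(n,d)$ then turns modules over the classical Schur algebra into modules over the quantum one. For $n$ large, these modules are respectively the strict polynomial functors of Friedlander and Suslin \cite{FS} and the quantum polynomial functors of Hong and Yacobi \cite{HY}. We write $\Pc$ and $\Pq$ for the two categories, and $F\mapsto F^\tw$ for the resulting twist functor.

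\begin{problem}\label{problem}
Describe $\Ext^*_{\Pq}(F^\tw,G^\tw)$, together with its products, in terms of the category $\Pc$.
\end{problem}

For a finite dimensional graded vector space $U$, let $G_U$ be the functor $V\mapsto G(U\otimes V)$. It has a grading $G_U=\bigoplus_jG_U^j$, obtained by letting the multiplicative group act with weight $i$ on $U^i$ \cite[section 2.5]{TouzeTroesch}. Put
\[
E_1=\kk[e]/\langle e^\ell\rangle,\qquad \deg e=2.
\]
For $q$ of odd order $\ell$, Deturck conjectured that the groups of problem \ref{problem} are isomorphic to $\Ext^*_\Pc(F,G_{E_1})$ with its total grading \cite[Conjecture 1.7]{D1}. He proved this for functors of degree $d$ when $d!$ is invertible in $\kk$, and also when $F$ is a classical Frobenius twist of the identity functor $I$. In \cite{D2} he constructed quantum Troesch complexes for $\ell=3$. For that value of $\ell$ they give a spectral sequence from $\Ext^*_\Pc(F,G_{E_1})$ to $\Ext^*_{\Pq}(F^\tw,G^\tw)$, and hence the conjecture for the pairs $(F,G)$ for which it collapses.

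We prove the whole conjecture, with no condition on $p$, on $\ell$ or on the functors, and we determine the products. If $E$ is a finite dimensional evenly graded commutative algebra with multiplication $m$, define the product of $x\in\Ext^*_\Pc(F,G_E)$ and $y\in\Ext^*_\Pc(G,H_E)$ by
\[
y\star x=H_m\circ y_E\circ x\in\Ext^*_\Pc(F,H_E),
\]
where $H_m:(H_E)_E=H_{E\otimes E}\to H_E$ is induced by $m$.

\begin{theorem}\label{main}
For all strict polynomial functors $F,G$ there are isomorphisms, natural in $F$ and $G$,
\[
\Theta:\bigoplus_{i+j=k}\Ext^i_\Pc(F,G^j_{E_1})\xrightarrow{\ \simeq\ }\Ext^k_{\Pq}(F^\tw,G^\tw).
\]
They satisfy $\Theta(x\cup x')=\Theta(x)\cup\Theta(x')$ and $\Theta(y\star x)=\Theta(y)\circ\Theta(x)$.
\end{theorem}

By counting dimensions, the spectral sequence of \cite{D2} therefore always collapses.

\begin{example}\label{ex:intro}
In every characteristic, the Yoneda algebra $\Ext^*_{\Pq}(\Lambda^{d\,\tw},\Lambda^{d\,\tw})$ is the algebra of symmetric tensors $(E_1^{\otimes d})^{\mathfrak S_d}$. Details and further examples are in section \ref{sec:iterated}.
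\end{example}

When $p>0$, let $F^{(r)_q}$ be the quantum twist of the classical twist $F^{(r-1)}$, and put
\[
E_r=\kk[e_0,\dots,e_{r-1}]/\langle e_0^p,\dots,e_{r-2}^p,e_{r-1}^\ell\rangle,\qquad\deg e_s=2p^s.
\]

\begin{theorem}\label{main-r}
Let $p>0$ and $r\ge1$. There are natural isomorphisms
\[
\Theta_r:\bigoplus_{i+j=k}\Ext^i_\Pc(F,G^j_{E_r})\xrightarrow{\ \simeq\ }\Ext^k_{\Pq}(F^{(r)_q},G^{(r)_q})
\]
which preserve cup products and take $\star$ to the Yoneda product. In particular, $\Ext^*_{\Pq}(I^{(r)_q},I^{(r)_q})$ is isomorphic to $E_r$ as a graded algebra.
\end{theorem}

This proves \cite[Conjecture 7.12]{D1}. It also shows that the structure constants left undetermined in \cite[Proposition 7.4]{D1} are equal to $1$, as was conjectured in that paper.

The case $q=1$ is the classical Frobenius twist. There the additive statement is the collapsing conjecture of Touz\'e \cite{TouzeTroesch}, proved by Cha{\l}upnik \cite{Ch1} and Touz\'e \cite{TouzeTwisting}; see \cite{Ch2} for multiplicative structures. Those proofs rest on Troesch complexes, whose quantum analogues are left open in \cite{D2} for $\ell>3$.

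We neither construct nor use Troesch complexes. Instead, we splice the Koszul resolution of the truncated quantum symmetric algebra with its dual. This gives a self-extension of $\Lambda^{d\,\tw}$ of degree $2d$. The key point is that tensor products of these extensions are functorial, at the level of complexes, for all \emph{classical} morphisms between tensor products of exterior powers. We prove this in section \ref{sec:koszul} by a version of the Frobenius splitting of Lusztig \cite[Chapter 35]{Lusztig} and McGerty \cite{McGerty}. The resulting classes play the part that Touz\'e's universal classes \cite{TouzeUniversal} play in \cite{Ch1}, and we build $\Theta$ from them in section \ref{sec:classes}. Bijectivity is proved in section \ref{sec:ext} by comparing two hypercohomology spectral sequences, a method familiar from \cite{FS,FFSS}.

\section{Quantum polynomial functors}

\subsection{The braiding, the duality and the symmetric algebra}\label{sec:basic}

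We use the conventions of \cite{HY} and \cite[sections 2 and 3]{D1}. The category $\Pq$ is the direct sum of its homogeneous parts $\Pq^N$, and $\Pc$ is the case $q=1$. For $n\ge N$, evaluation $X\mapsto X(n)$ identifies $\Pq^N$ with the finite dimensional $S_q(n,N)$-modules. The weight space of $X(n)$ for a composition $\mu$ in $n$ parts is written $X_\mu$, and the standard basis of $I(n)=\kk^n$ is written $x_1,\dots,x_n$. We need the following standard facts \cite{HY,DonkinBook}.

\begin{itemize}
\item[(P1)] The category $\Pq$ has a biexact tensor product and a braiding $R$. It has an exact duality $X\mapsto X^\#$, which preserves the dimensions of weight spaces, fixes the simple objects, and satisfies $(X\otimes Y)^\#=X^\#\otimes Y^\#$ and $(R_{X,Y})^\#=R_{Y^\#,X^\#}$.
\item[(P2)] The products of symmetric powers $S_q^\mu=S_q^{\mu_1}\otimes\cdots\otimes S_q^{\mu_n}$ are injective cogenerators. Taking the coefficient of $x_1^{\mu_1}\otimes\cdots\otimes x_n^{\mu_n}$ gives $\Hom(X,S_q^\mu)\simeq(X_\mu)^*$. Dually, the $\Gamma_q^\mu=(S_q^\mu)^\#$ are projective generators, and $\Hom(\Gamma_q^\mu,X)\simeq X_\mu$.
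\item[(P3)] For $n\ge N\ge1$, the algebra $S_q(n,N)$ is split, and its global dimension is at most $2N-2$ (\cite[section 4.8]{DonkinBook}, and \cite{Totaro} for $v=1$).
\end{itemize}

Two changes of normalization allow us to treat all roots of unity together. First, we use the braiding $c=q^{ab}R$ on $\Pq^a\times\Pq^b$. Second, for $y\in X(n)$ of weight $\alpha$ and $z\in Y(n)$ of weight $\beta$, we put
\[
y*z=q^{\sum_{i>j}\alpha_i\beta_j}\,y\otimes z.
\]
This operation is associative and natural in $X$ and $Y$. On $I\otimes I$ we have
\begin{equation}\label{eq:c}
c(x_i*x_j)=\begin{cases}
x_j*x_i&\text{if }i<j,\\
v\,x_i*x_i&\text{if }i=j,\\
v\,x_j*x_i+(v-1)\,x_i*x_j&\text{if }i>j.
\end{cases}
\end{equation}
In an algebra of $\Pq$ with product $m$, we write $yz$ for $m(y*z)$.

The symmetric algebra $S_q=\bigoplus_N S_q^N$ is the quotient of the tensor algebra on $I$ by the ideal generated by the image of $c-v$. So $S_q(n)$ is the skew polynomial ring with relations $x_jx_i=v\,x_ix_j$ for $i<j$. Since $(c+1)(c-v)=0$, the relations are primitive, and $S_q$ is a bialgebra for the braiding $c$, with $I$ primitive. The component $\Delta_{a,b}:S_q^{a+b}\to S_q^a\otimes S_q^b$ of the coproduct is induced by the sum of the braids lifting the $(a,b)$-shuffles. Therefore
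\begin{equation}\label{eq:bigon}
m_{a,b}\circ\Delta_{a,b}=\binom{a+b}{a}_{\!v}\Id .
\end{equation}
The Gaussian binomial coefficients, defined for any integer as upper entry, satisfy the quantum Lucas formula
\begin{equation}\label{eq:lucas}
\binom{\ell N+N_0}{\ell a+a_0}_{\!v}=\binom Na\binom{N_0}{a_0}_{\!v}\qquad(N\in\mathbb Z,\ a\ge0,\ 0\le N_0,a_0<\ell).
\end{equation}

\subsection{Classical exterior powers}

Let $\W_d$ be the full subcategory of $\Pc^d$ on the functors $\Lambda^\mu=\Lambda^{\mu_1}\otimes\cdots\otimes\Lambda^{\mu_n}$, where $\mu$ runs over the compositions of $d$ into positive parts. The union $\W$ of the $\W_d$ is a monoidal subcategory of $\Pc$.

The sum of the objects of $\W_d$ is a full tilting module for the Schur algebra \cite[section 3]{DonkinTilting}: it has no higher self-extensions and it generates the bounded derived category. Hence
\begin{equation}\label{eq:tilting}
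\mathbf K^b(\operatorname{add}\W_d)\simeq\Db(\Pc^d),
\end{equation}
where $\operatorname{add}$ is the closure under finite sums and summands, and $\mathbf K^b$ is the bounded homotopy category.

For any graded object $H$ with a product and a coproduct, define maps on $H^a\otimes H^b$ by
\[
\sL_r=(m_{a,r}\otimes1)(1\otimes\Delta_{r,b-r}),\qquad \sR_s=(1\otimes m_{s,b})(\Delta_{a-s,s}\otimes1).
\]
The following presentation by webs goes back to Cautis, Kamnitzer and Morrison \cite{CKM}. In arbitrary characteristic it is proved in \cite{BEEO}, and it is the case $q=1$ of \cite[Theorems 2 and 4]{Brundan}.

\begin{proposition}\label{prop:webs}
As a $\kk$-linear monoidal category, $\W$ is generated by the objects $\Lambda^a$, the products $m_{a,b}$ and the coproducts $\Delta_{a,b}$. Here $\Lambda^0$ is the unit, and products and coproducts with an index $0$ are identities. A complete set of relations consists of associativity, coassociativity, and
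\begin{equation}\label{eq:square}
\sL_r\sR_s=\sum_{t=\max(0,r-b)}^{\min(r,s)}\binom{a-b+r-s}{t}\,\sR_{s-t}\sL_{r-t}
\end{equation}
on $\Lambda^a\otimes\Lambda^b$, for $a,b,r,s\ge0$ with $s\le a$ and $r\le b+s$.
\end{proposition}

\section{Quantum Frobenius twist}

Up to transposition of indices, the bialgebra of quantum matrices attached to the operator \eqref{eq:c} is that of Dipper and Donkin. Sending each classical matrix coordinate to the $\ell$-th power of the corresponding generator defines a morphism of bialgebras (\cite{DD}, \cite[section 3.2]{DonkinBook}). It induces the quantum Frobenius twist
\[
\Pc^d\to\Pq^{d\ell},\qquad F\mapsto F^\tw .
\]
We have $F^\tw(n)=F(\kk^n)$, with the weights multiplied by $\ell$. The twist is exact, and it is monoidal by means of
\[
F^\tw\otimes G^\tw\simeq(F\otimes G)^\tw,\qquad y*z\mapsto y\otimes z.
\]
The functor $I^\tw$ is simple, and $x_i\mapsto x_i^\ell$ defines an embedding $\varphi:I^\tw\to S_q^\ell$.

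If $q^\ell=1$, then $y*z=y\otimes z$ as soon as one of the two weights is divisible by $\ell$. So for $q$ of odd order this is the twist of \cite{PW,D1}, and for $q=1$ it is the classical twist. For $q$ of odd order, the next statement is part of \cite[Proposition 4.3]{D1}, whose argument we follow.

\begin{proposition}\label{prop:flip}
If $X$ or $Y$ is the twist of a strict polynomial functor, then $c_{X,Y}(y*z)=z*y$.
\end{proposition}

\begin{proof}
By \eqref{eq:c} and $v^\ell=1$, the element $c(x_i*x_j^\ell)$ of $(S_q^\ell\otimes I)(n)$ is $x_j^\ell*x_i$, plus a multiple of $x_j^{\ell-1}x_i*x_j$ when $i>j$. By naturality of $c$, this element lies in the image of $\varphi\otimes1$, so the multiple is zero. In the same way $c(x_j^\ell*x_i)=x_i*x_j^\ell$. This settles the pairs $(I,I^\tw)$ and $(I^\tw,I)$.

The hexagon axioms extend the formula to tensor powers, and naturality extends it to sums and subquotients. Every object of $\Pq$ or $\Pc$ is a subquotient of a sum of tensor powers by (P2).
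\end{proof}

\section{The Koszul complex of the truncated symmetric algebra}\label{sec:koszul}

\subsection{Binomial bialgebras}

Bounded complexes in $\Pq$ form a braided category, with $c$ modified by the Koszul sign. From now on a \emph{bialgebra} is a family $H=(H^N)_{N\ge0}$, where $H^N$ is a bounded complex in $\Pq^N$ and $H^0=\kk$, with chain maps $m_{a,b}$ and $\Delta_{a,b}$ satisfying the axioms of a graded bialgebra in this braided category. In particular
\begin{equation}\label{eq:bialg}
\Delta\circ m=(m\otimes m)(1\otimes c\otimes1)(\Delta\otimes\Delta).
\end{equation}

\begin{definition}
A bialgebra is \emph{binomial} if it satisfies \eqref{eq:bigon} for all $a,b\ge0$.
\end{definition}

Quotients of binomial bialgebras are binomial. By (P1), so are their duals.

\begin{proposition}\label{prop:contraction}
Let $H$ be a binomial bialgebra. There is a $\kk$-linear monoidal functor $\widehat H$ from $\W$ to the category of bounded complexes in $\Pq$ and chain maps, such that
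\[
\widehat H(\Lambda^a)=H^{\ell a},\qquad\widehat H(m_{a,b})=m_{\ell a,\ell b},\qquad\widehat H(\Delta_{a,b})=\Delta_{\ell a,\ell b}.
\]
A morphism of binomial bialgebras induces a monoidal natural transformation.
\end{proposition}

\begin{proof}
Fix $a,b,r,s$ as in proposition \ref{prop:webs}. For $\max(0,r-b)\le i\le\min(r,s)$, consider the map
\[
X_i=(m\otimes m)(1\otimes c\otimes1)(\Delta_{a-s+i,\,s-i}\otimes\Delta_{r-i,\,b-r+i})
\]
on $H^a\otimes H^b$. Each of the composites $\sL_r\sR_s$ and $\sR_{s-t}\sL_{r-t}$ has in its middle a product followed by a coproduct, which we expand by \eqref{eq:bialg}. By associativity and coassociativity, each resulting term is a map $X_i$ in which one outer factor is split and multiplied back. This factor is $H^{a-s+i}$, split into degrees $(a-s,i)$, in the first case. It is $H^{b-r+i}$, split into degrees $(i-t,b-r+t)$, in the second. So \eqref{eq:bigon} gives
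\[
\sL_r\sR_s=\sum_i\binom{a-s+i}{i}_{\!v}X_i,\qquad
\sR_{s-t}\sL_{r-t}=\sum_{i\ge t}\binom{b-r+i}{i-t}_{\!v}X_i .
\]
The quantum Vandermonde identity reads
\[
\binom{a-s+i}{i}_{\!v}=\sum_{t=\max(0,r-b)}^{i}v^{t(b-r+t)}\binom{a-b+r-s}{t}_{\!v}\binom{b-r+i}{i-t}_{\!v}.
\]
Hence
\[
\sL_r\sR_s=\sum_{t=\max(0,r-b)}^{\min(r,s)}v^{t(b-r+t)}\binom{a-b+r-s}{t}_{\!v}\sR_{s-t}\sL_{r-t}.
\]
Now replace $a,b,r,s$ by $\ell a,\ell b,\ell r,\ell s$. By \eqref{eq:lucas}, only the indices divisible by $\ell$ contribute, and the index $\ell t$ has coefficient $\binom{a-b+r-s}{t}$. This is relation \eqref{eq:square}, so $\widehat H$ exists by proposition \ref{prop:webs}. For the last assertion, naturality only has to be checked on products and coproducts, where it holds by definition.
\end{proof}

\subsection{The Koszul complex and its dual}

The elements $x_i^\ell$ of $S_q(n)$ are central. They are also primitive, because $\binom{\ell}{a}_v=0$ for $0<a<\ell$. So the quotient $T$ of $S_q$ by the ideal generated by the image of $\varphi$ is a binomial bialgebra. The monomials $x^\alpha$ with all $\alpha_i<\ell$ form a basis of $T(n)$.

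Let $\Lambda_+$ and $\Lambda_-$ denote the twisted exterior algebra $\bigoplus_d\Lambda^{d\,\tw}$, with zero differential, and with $\Lambda^{d\,\tw}$ placed in cohomological degree $d$ and $-d$ respectively. By proposition \ref{prop:flip}, the usual product and coproduct make them bialgebras.

\begin{lemma}\label{lem:selfdual}
There are isomorphisms of bialgebras $T^\#\simeq T$ and $(\Lambda_-)^\#\simeq\Lambda_+$.
\end{lemma}

\begin{proof}
This is the usual uniqueness of Nichols algebras. Let $H$ be a bialgebra concentrated in polynomial degrees divisible by $b$. Suppose that the products $(H^b)^{\otimes d}\to H^{db}$ are surjective and the coproducts $H^{db}\to(H^b)^{\otimes d}$ are injective. By \eqref{eq:bialg}, their composite is the braided symmetrizer, that is, the sum of the positive braids lifting the elements of $\mathfrak S_d$. So $H$ is the quotient of the tensor bialgebra on $H^b$ by the kernels of the symmetrizers, and is determined by $H^b$. Moreover, $H^\#$ satisfies the same hypotheses.

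The hypotheses hold for $\Lambda_\pm$ with $b=\ell$. They hold for $T$ with $b=1$: its weight spaces have dimension at most one, and the coefficient of $x_1^{\otimes\alpha_1}\otimes\cdots\otimes x_n^{\otimes\alpha_n}$ in the iterated coproduct of $x^\alpha$ is
\[
\prod_{i=1}^n\prod_{k=1}^{\alpha_i}(1+v+\cdots+v^{k-1}),
\]
which is non-zero when all $\alpha_i<\ell$. Finally $I$ and $I^\tw$ are simple, hence self-dual.
\end{proof}

\begin{definition}
The \emph{Koszul complex} is $K=\Lambda_-\otimes S_q$, with differential $\partial$ equal to $(-1)^{i-1}$ times the composite
\[
\Lambda^{i\,\tw}\otimes S_q^N\xrightarrow{\Delta\otimes1}\Lambda^{i-1\,\tw}\otimes I^\tw\otimes S_q^N\xrightarrow{1\otimes m(\varphi\otimes1)}\Lambda^{i-1\,\tw}\otimes S_q^{N+\ell}.
\]
\end{definition}

\begin{proposition}\label{prop:K}
The Koszul complex is a binomial bialgebra. The projections $K\to\Lambda_-$ and $K\to T$ are morphisms of bialgebras, and the second is a quasi-isomorphism.
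\end{proposition}

\begin{proof}
By proposition \ref{prop:flip}, the two braidings between $\Lambda_-$ and $S_q$ are mutually inverse. So, if we forget $\partial$, the tensor product $K$ is a bialgebra, and $K(n)$ is the ordinary tensor product of $S_q(n)$ with an exterior algebra on generators $\xi_1,\dots,\xi_n$. As the $x_i^\ell$ are central, $\partial$ is the derivation given by $\partial\xi_i=x_i^\ell$ and $\partial x_i=0$, and $\partial^2=0$. The maps $\Delta\partial$ and $(\partial\otimes1+1\otimes\partial)\Delta$ are derivations along the algebra morphism $\Delta$. They agree on generators since $\xi_i$ and $x_i^\ell$ are primitive. Thus $m$ and $\Delta$ are chain maps.

Write $N=\ell N'+N_0$ and $a=\ell a'+a_0$ with $0\le N_0,a_0<\ell$. On the term $\Lambda^{i\,\tw}\otimes S_q^{N-\ell i}$, the map $m_{a,N-a}\Delta_{a,N-a}$ is multiplication by
\[
\sum_j\binom ij\binom{N-\ell i}{a-\ell j}_{\!v}=\binom{N_0}{a_0}_{\!v}\sum_j\binom ij\binom{N'-i}{a'-j}=\binom Na_{\!v}.
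\]
Hence $K$ is binomial. Both projections preserve products, coproducts and differentials. Finally, $S_q(n)$ is free over the polynomial ring $\kk[x_1^\ell,\dots,x_n^\ell]$, and $K(n)$ is its Koszul complex for the sequence $x_1^\ell,\dots,x_n^\ell$. So $K(n)$ resolves $T(n)$.
\end{proof}

The composite $K\to T\simeq T^\#\to K^\#$ is a quasi-isomorphism. Together with the projection to $\Lambda_-$ and its dual, it gives a diagram of binomial bialgebras
\begin{equation}\label{eq:zigzag}
\Lambda_+\longrightarrow K^\#\xleftarrow{\ \sim\ }K\longrightarrow\Lambda_- .
\end{equation}

\section{Natural classes on twisted functors}\label{sec:classes}

In this section, a morphism from $X$ to $Y$ in a derived category is an element of $\bigoplus_i\Hom(X,Y[i])$, and naturality refers to all such morphisms. All the transformations that we construct have even degree.

\subsection{Definition and basic properties}

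Let $\Fun_d$ be the abelian category of $\kk$-linear functors $\W_d\to\Pq^{d\ell}$, and let $\tau_d\in\Fun_d$ be the restriction of the twist. Apply proposition \ref{prop:contraction} to \eqref{eq:zigzag} and restrict to $\W_d$. We get a diagram of bounded complexes in $\Fun_d$
\[
\tau_d[-d]\longrightarrow\widehat{K^\#}\xleftarrow{\ \sim\ }\widehat K\longrightarrow\tau_d[d].
\]
The middle arrow is a quasi-isomorphism because the tensor product is exact.

\begin{definition}
We let $\gamma_d\in\Ext^{2d}_{\Fun_d}(\tau_d,\tau_d)$ be the class of this diagram.
\end{definition}

We have $\gamma_0=1$. The value of $\gamma_1$ at $I$ is, up to sign, the class of the exact sequence
\begin{equation}\label{eq:e}
0\to I^\tw\xrightarrow{\varphi}S_q^\ell\to\Gamma_q^\ell\xrightarrow{\varphi^\#}I^\tw\to0,
\end{equation}
whose middle map has image $T^\ell$.

For $A\in\Fun_a$ and $B\in\Fun_b$, write $A\boxtimes B$ for the bilinear functor $(X,Y)\mapsto A(X)\otimes B(Y)$ from $\W_a\times\W_b$ to $\Pq$. This operation is biexact, so it passes to derived categories.

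\begin{proposition}\label{prop:gamma}
The pullback of $\gamma_{a+b}$ along $\otimes:\W_a\times\W_b\to\W_{a+b}$ is $\gamma_a\boxtimes\gamma_b$. Moreover $\gamma_d^{\,\ell}=0$ for $d>0$.
\end{proposition}

\begin{proof}
The arrows of \eqref{eq:zigzag} induce monoidal transformations. So the pullback of the diagram defining $\gamma_{a+b}$ is the product of those defining $\gamma_a$ and $\gamma_b$. Moving the shifts produces the sign $(-1)^{ab}$ at both the source and the target, and these signs cancel.

For the second assertion we show that $\Ext^{2d\ell}_{\Fun_d}(\tau_d,\tau_d)=0$. Put
\[
n=d\ell,\qquad A=S_q(n,d\ell),\qquad X=\bigoplus_{\Lambda^\mu\in\W_d}\Lambda^\mu(\kk^n),\qquad B=\End_{S_1(n,d)}(X).
\]
Then $\Fun_d$ is equivalent to the category of finite dimensional $A\otimes B$-modules, and $\tau_d$ corresponds to $X$, with $A$ acting through the Frobenius morphism. A tilting module is also a tilting module over its endomorphism algebra \cite[Theorem 1.5]{Miyashita}, so $\Ext^j_B(X,X)=0$ for $j>0$. The change of rings spectral sequence
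\[
\HH^i(A,\Ext^j_B(X,X))\Longrightarrow\Ext^{i+j}_{A\otimes B}(X,X)
\]
thus identifies $\Ext^*_{\Fun_d}(\tau_d,\tau_d)$ with the Hochschild cohomology $\HH^*(A,\End_B(X))$. Since $A$ is split, its simple bimodules are the $\Hom_\kk(L,L')$ with $L,L'$ simple modules. Their Hochschild cohomology is $\Ext^*_A(L,L')$, which vanishes above degree $2d\ell-2$ by (P3). The same vanishing follows for every finite dimensional bimodule.
\end{proof}

\subsection{Functors of several variables}

For a finite set $J$, let $\Pc(J)$ be the category of strict polynomial functors in variables $(V_j)_{j\in J}$. Let $\delta:\Pc(J)\to\Pc$ be the restriction to the diagonal, $\delta M(V)=M(V,\dots,V)$. A map $f:J\to J'$ induces an exact functor
\[
f_*:\Pc(J)\to\Pc(J'),\qquad f_*M\big((V_k)_{k\in J'}\big)=M\big((V_{f(j)})_{j\in J}\big),
\]
and $\delta f_*=\delta$. The external product of $M\in\Pc(J)$ and $N\in\Pc(J')$ is written $M\boxtimes N\in\Pc(J\sqcup J')$. It satisfies $\delta(M\boxtimes N)=\delta M\otimes\delta N$.

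\begin{proposition}\label{prop:eps}
For $j\in J$ there are endomorphisms $\eps_j(M)$ of $(\delta M)^\tw$ in $\Db(\Pq)$, natural in $M\in\Db(\Pc(J))$, with the following properties.
\begin{enumerate}
\item[(a)] The $\eps_j(M)$ commute with each other.
\item[(b)] If $M$ is homogeneous of degree $d$ in $V_j$, then $\eps_j(M)$ has degree $2d$. It is the identity if $d=0$, and its $\ell$-th power is zero if $d>0$.
\item[(c)] For $f:J\to J'$ and $k\in J'$, we have $\eps_k(f_*M)=\prod_{f(j)=k}\eps_j(M)$.
\item[(d)] $\eps_j(M\boxtimes N)$ equals $\eps_j(M)\otimes1$ for $j\in J$, and $1\otimes\eps_j(N)$ for $j\in J'$.
\item[(e)] If $q=1$, then $\eps_j(M)$ is the image under $\delta$ of an endomorphism of $M^{(1)}$ in $\Db(\Pc(J))$.
\end{enumerate}
For one variable and $M=I$, the endomorphism is $\gamma_1(I)$.
\end{proposition}

\begin{proof}
Choose an order $J=\{1,\dots,n\}$. We may treat each multidegree $(d_1,\dots,d_n)$ separately. The corresponding part of $\Pc(J)$ is the module category of a tensor product of Schur algebras. By the K\"unneth formula, \eqref{eq:tilting} extends to it: its bounded derived category is the homotopy category of bounded complexes of summands of sums of objects $X_1\boxtimes\cdots\boxtimes X_n$ with $X_j\in\W_{d_j}$. The morphism spaces between these objects are the tensor products of those of the $\W_{d_j}$.

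Let $A$ be a bounded complex of multilinear functors $\W_{d_1}\times\cdots\times\W_{d_n}\to\Pq$. Extending it to sums and summands and taking total complexes, we get a triangulated functor from this derived category to $\Db(\Pq)$. Chain maps $A\to A'$ induce natural transformations commuting with shifts, and quasi-isomorphisms induce isomorphisms. So morphisms in the derived category of multilinear functors induce natural transformations, compatibly with composition.

The functor $M\mapsto(\delta M)^\tw$ is exact, so it is the one obtained from its restriction $\tau_{d_1}\boxtimes\cdots\boxtimes\tau_{d_n}$. We define $\eps_j$ as the transformation induced by
\[
1\boxtimes\cdots\boxtimes\gamma_{d_j}\boxtimes\cdots\boxtimes1 .
\]

This does not depend on the order of $J$. Indeed, for complexes $A$ in $\Fun_a$ and $B$ in $\Fun_b$, the braiding $A(X)\otimes B(Y)\to B(Y)\otimes A(X)$ is natural in $A,B,X,Y$. It therefore intertwines $\gamma_a\boxtimes1$ with $1\boxtimes\gamma_a$, and $1\boxtimes\gamma_b$ with $\gamma_b\boxtimes1$. For $A=\tau_a$ and $B=\tau_b$, it is the twist of the ordinary switch map, by proposition \ref{prop:flip}. This is exactly the identification between the descriptions of $(\delta M)^\tw$ given by two orders that differ by an adjacent transposition.

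Properties (a) and (d) follow from the definition, and (b) from proposition \ref{prop:gamma}. Property (c) is stable under composition of maps. It holds for bijections by the previous paragraph, and for injections because $\gamma_0=1$. If $f$ identifies two consecutive elements, then $f_*$ sends $X_j\boxtimes X_{j+1}$ to $X_j\otimes X_{j+1}$, and (c) follows from the first part of proposition \ref{prop:gamma}. Every map is a composite of maps of these three types.

For (e), carry out the same construction with multilinear functors taking values in $\Pc(J)$, using the external product of the values instead of their tensor product.
\end{proof}

\subsection{The comparison map}\label{sec:theta}

For a monomial $b=e^i$ of the polynomial ring $\kk[e]$, put $\eps_j^b=(\eps_j)^i$. Let $\bb=(b_j)_{j\in J}$ be a finite family of monomials, and let $U_\bb$ be the graded vector space with basis $J$, where $j$ has degree $\deg b_j$. For $G\in\Db(\Pc)$, define $\Sigma_JG\in\Db(\Pc(J))$ by
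\[
\Sigma_JG\big((V_j)_{j\in J}\big)=G\Big(\bigoplus_{j\in J}V_j\Big).
\]
Then $\delta\Sigma_JG=G_{U_\bb}$. A linear map $f:U\to U'$ induces a map $G_f:G_U\to G_{U'}$. In particular, the linear form sending each $j$ to $1$ induces $\nabla:G_{U_\bb}\to G$.

\begin{definition}
We put
\[
\theta_\bb(G)=\nabla^\tw\circ\prod_{j\in J}\eps_j^{b_j}(\Sigma_JG)\ :\ (G_{U_\bb})^\tw\to G^\tw .
\]
This morphism is natural in $G\in\Db(\Pc)$, and it has degree $i$ on the summand $(G^i_{U_\bb})^\tw$.
\end{definition}

\begin{lemma}\label{lem:theta}
Let $\bb=(b_j)_{j\in J}$ and $\bb'=(b'_k)_{k\in J'}$ be finite families of monomials.
\begin{enumerate}
\item If $f:J\to J'$ satisfies $b_j=b'_{f(j)}$ for all $j$, then $\theta_\bb(G)=\theta_{\bb'}(G)\circ(G_f)^\tw$.
\item Suppose that $\bb'$ is obtained from $\bb$ by deleting monomials that vanish in $E_1$, and let $\pi:U_\bb\to U_{\bb'}$ be the projection. Then $\theta_\bb(G)=\theta_{\bb'}(G)\circ(G_\pi)^\tw$.
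\item $\theta_\bb(G)\circ\theta_{\bb'}(G_{U_\bb})=\theta_{\bb\bb'}(G)$, where $\bb\bb'=(b_jb'_k)_{(j,k)\in J\times J'}$.
\item $\theta_\bb(G\otimes G')=\theta_\bb(G)\otimes\theta_\bb(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters refer to proposition \ref{prop:eps}.

(1) Summation along the fibres of $f$ gives a morphism $f_*\Sigma_JG\to\Sigma_{J'}G$ whose image under $\delta$ is $G_f$. By naturality and (c),
\[
\prod_k\eps_k^{b'_k}(\Sigma_{J'}G)\circ(G_f)^\tw=(G_f)^\tw\circ\prod_j\eps_j^{b_j}(\Sigma_JG).
\]
Compose with $\nabla^\tw$ and use $\nabla\circ G_f=\nabla$.

(2) By (b), the product defining $\theta_\bb(G)$ vanishes on each homogeneous summand of $\Sigma_JG$ having positive degree in a deleted variable. The sum of the other summands is $\iota_*\Sigma_{J'}G$, where $\iota:J'\to J$ is the inclusion. On this sum, apply (c).

(3) Put $M=\Sigma_{J\times J'}G$. Then $\Sigma_{J'}(G_{U_\bb})=(\pr_2)_*M$, so (c) gives
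\[
\theta_{\bb'}(G_{U_\bb})=(G_{\pr_1})^\tw\circ\prod_{j,k}\eps_{(j,k)}^{b'_k}(M).
\]
On the other hand, (1) applied to $\pr_1$ gives
\[
\theta_\bb(G)\circ(G_{\pr_1})^\tw=\nabla^\tw\circ\prod_{j,k}\eps_{(j,k)}^{b_j}(M).
\]
We conclude by (a).

(4) We have $\Sigma_J(G\otimes G')=f_*(\Sigma_JG\boxtimes\Sigma_JG')$, where $f:J\sqcup J\to J$ is the folding map. Apply (c) and (d).
\end{proof}

\begin{definition}
Let $\theta_G=\theta_\bb(G)$, where $\bb=(1,e,\dots,e^{\ell-1})$ is the monomial basis of $E_1$. For $F,G\in\Db(\Pc)$, the \emph{comparison map} is
\[
\Theta:\Ext^*_\Pc(F,G_{E_1})\to\Ext^*_{\Pq}(F^\tw,G^\tw),\qquad\Theta(x)=\theta_G\circ x^\tw .
\]
\end{definition}

\begin{proposition}\label{prop:products}
The map $\Theta$ preserves the total degree and is natural in $F,G\in\Db(\Pc)$. It satisfies $\Theta(x\cup x')=\Theta(x)\cup\Theta(x')$ and $\Theta(y\star x)=\Theta(y)\circ\Theta(x)$.
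\end{proposition}

\begin{proof}
The first sentence holds by construction. The cup product is the tensor product of morphisms in the derived category, so the first formula follows from lemma \ref{lem:theta}(4).

The multiplication $m:E_1\otimes E_1\to E_1$ first deletes the pairs of monomials whose product vanishes in $E_1$, and then identifies the pairs having the same product. So parts (3), (2) and (1) of the lemma give $\theta_H\circ\theta_{H_{E_1}}=\theta_H\circ(H_m)^\tw$. By naturality of $\theta$ with respect to $y$,
\begin{align*}
\Theta(y)\circ\Theta(x)&=\theta_H\circ y^\tw\circ\theta_G\circ x^\tw\\
&=\theta_H\circ\theta_{H_{E_1}}\circ(y_{E_1})^\tw\circ x^\tw=\Theta(y\star x).\qedhere
\end{align*}
\end{proof}

\section{Application to $\Ext$ computations}\label{sec:ext}

It remains to prove that $\Theta$ is bijective. In this section we write $E=E_1$. Consider the graded coalgebra $P_n=\bigoplus_d\Gamma^d(\Hom_\kk(\kk^n,-))$. Its degree $d$ part is the sum of the $\Gamma^\mu$ over the compositions of $d$ in $n$ parts, and $\Ext^*_\Pc(P_n,G)=G(\kk^n)$. For a bounded complex $X$ in $\Pq$, put
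\[
h_n(X)=\Ext^*_{\Pq}(P_n^\tw,X),\qquad h=h_1 .
\]
These graded spaces are finite dimensional by (P3). They are zero if $X$ is homogeneous of degree not divisible by $\ell$.

\begin{lemma}\label{lem:kunneth}
The cup product and the coproduct of $P_n$ induce isomorphisms
\[
h_n(X)\otimes h_n(Y)\simeq h_n(X\otimes Y).
\]
For $X\in\Pq^{a\ell}$ and $Y\in\Pq^{b\ell}$, the cup product and the exterior product induce isomorphisms
\[
\Ext^*_{\Pq}(X,\Lambda^{a\,\tw})\otimes\Ext^*_{\Pq}(Y,\Lambda^{b\,\tw})\simeq\Ext^*_{\Pq}(X\otimes Y,\Lambda^{a+b\,\tw}).
\]
\end{lemma}

\begin{proof}
By (P2), a tensor product of injective resolutions is an injective resolution. So for the first assertion we may take $X=S_q^\mu$ and $Y=S_q^\nu$. The map is then dual to the component
\[
(P_n^\tw)_{(\mu,\nu)}\to(P_n^\tw)_\mu\otimes(P_n^\tw)_\nu
\]
of the coproduct, where $(\mu,\nu)$ is the concatenation. This is a weight component of the exponential isomorphism $P_n(V\oplus V')\simeq P_n(V)\otimes P_n(V')$. The second assertion is proved in the same way, using projective resolutions and the isomorphism $\Lambda(V)\otimes\Lambda(V')\simeq\Lambda(V\oplus V')$.
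\end{proof}

So $h$ takes algebras to algebras and coalgebras to coalgebras.

\begin{lemma}\label{lem:SGamma}
The algebra $h(S_q)$ is the polynomial ring $\kk[u]$, where $u=\varphi\in h^0(S_q^\ell)$. For each $d$, the space $h(\Gamma_q^{d\ell})$ is a line in degree $2d(\ell-1)$. These lines have generators $z_d$ such that $\Delta z_d=\sum_{a+b=d}z_a\otimes z_b$.
\end{lemma}

\begin{proof}
By (P2), $h(S_q^{d\ell})$ is a line in degree $0$. It is spanned by $u^d$, which sends $x_1^{\otimes d}$ to $x_1^{d\ell}\ne0$.

We pass to divided powers through bar complexes, as in \cite{Totaro}. Let $N=d\ell>0$. Let $B$ be the part of polynomial degree $N$ of the reduced bar complex of $S_q$, with the sum of the $S_q^\mu$ having $s$ positive parts placed in cohomological degree $N-s$. Skew polynomial rings are Koszul, and their Koszul duals have a basis of square-free monomials. So the homology of $B$ is a functor $L$ concentrated in degree $0$, with $\dim L(N)=1$. In particular $L$ is simple, hence self-dual.

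By lemma \ref{lem:kunneth}, applying $h$ to the terms of the injective resolution $B$ gives the weight $d$ part of the reduced bar complex of $\kk[u]$. Therefore $h(L)=0$ if $d\ge2$, and $h(L)$ is a line in degree $\ell-1$ if $d=1$.

The cobar complex $B^\#$ is also quasi-isomorphic to $L$. It has the $\Gamma_q^\mu$ with $s$ parts in degree $s-N$. Filtering by $s$ gives a spectral sequence converging to $h(L)$, whose first page is the weight $d$ part of the reduced cobar complex of $h(\Gamma_q)$. If $d=1$, only the column $s=1$ is non-zero, so $h(\Gamma_q^\ell)$ is a line in degree $2\ell-2$.

Let $d\ge2$, and suppose that $z_0=1,z_1,\dots,z_{d-1}$ have been constructed. The columns $s\ge2$ have a basis indexed by the compositions of $d$ into at least two positive parts, that is, by the non-empty subsets of $\{1,\dots,d-1\}$. They form the cochain complex of a simplex. Its homology is the line spanned by $\sum_{0<a<d}z_a\otimes z_{d-a}$, in column $s=2$. So the second page is concentrated in the columns $s=1,2$, and there are no further differentials. Since $h(L)=0$, the reduced coproduct maps $h(\Gamma_q^{d\ell})$ isomorphically onto this line. This defines $z_d$.
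\end{proof}

Next we treat degree one. For $q$ of odd order, the Yoneda algebra below was computed in \cite[Theorem 6.3]{D1}.

\begin{lemma}\label{lem:degreeone}
The map $\Theta:E\to h(I^\tw)=\Ext^*_{\Pq}(I^\tw,I^\tw)$ is an isomorphism. Under this isomorphism, $h(\varphi):E\to\kk u$ is the augmentation, and $h(\varphi^\#)(z_1)$ is a non-zero multiple of $e^{\ell-1}$.
\end{lemma}

\begin{proof}
Put $Y=h(I^\tw)$, and cut \eqref{eq:e} into two short exact sequences at $T^\ell$. We have $Y^0=\kk$ and $h(\varphi)(1)=u$, so the first sequence gives $h^i(T^\ell)\simeq Y^{i+1}$ for $i\ge0$. The second then gives $Y^1\subseteq h^0(\Gamma_q^\ell)=0$, and exact sequences
\[
h^i(\Gamma_q^\ell)\xrightarrow{h(\varphi^\#)}Y^i\longrightarrow Y^{i+2}\longrightarrow h^{i+1}(\Gamma_q^\ell)\qquad(i\ge0),
\]
in which the middle map is multiplication by $\pm\Theta(e)$. By lemma \ref{lem:SGamma}, this map is bijective unless $i$ is $2\ell-3$ or $2\ell-2$. As $Y$ is finite dimensional, it follows that $Y^i=0$ for $i\ge2\ell-1$. Starting from $Y^0$ and $Y^1$, we see that the $\Theta(e)^i$ with $0\le i<\ell$ form a basis of $Y$. Finally, the sequence for $i=2\ell-2$ shows that $h(\varphi^\#)$ has image $Y^{2\ell-2}$.
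\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{prop:products}, it suffices to prove that $\Theta$ is bijective for $F,G\in\Pc^d$. We use induction on $d$. The case $d=0$ is trivial. The case $d=1$ is lemma \ref{lem:degreeone}, since every object of $\Pc^1$ is a sum of copies of $I$. Let $d\ge2$. For $F=P_n$ the comparison map takes the form
\begin{equation}\label{eq:ThetaP}
\Theta:G(E\otimes\kk^n)\to h_n(G^\tw).
\end{equation}

\medskip\noindent\textbf{Step 1: injectivity for $G=\Lambda^d$.}
The map \eqref{eq:ThetaP} is compatible with tensor products in $G$, by proposition \ref{prop:products}. By lemma \ref{lem:kunneth} and the induction hypothesis, it is bijective whenever $G$ is a tensor product of two functors of positive degree. This applies to $I^{\otimes d}$. As $\Lambda^d$ embeds in $I^{\otimes d}$, naturality shows that \eqref{eq:ThetaP} is injective for $G=\Lambda^d$.

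\medskip\noindent\textbf{Step 2: bijectivity for $G=\Lambda^d$ and $n=1$.}
Let $Z$ be the cokernel of $\Lambda^d(E)\to h(\Lambda^{d\,\tw})$. Write $[U]=\sum_i\dim(U^i)\,t^i$ for the Poincar\'e polynomial of a graded space. We compute $[h(T^{d\ell})]$ in two ways.

The complex $K^{d\ell}$ is quasi-isomorphic to $T^{d\ell}$. Its term of degree $-i$ is $\Lambda^{i\,\tw}\otimes S_q^{(d-i)\ell}$, for $0\le i\le d$. Applying $h$ to these terms gives the first page of a spectral sequence converging to $h(T^{d\ell})$. By lemmas \ref{lem:kunneth} and \ref{lem:SGamma}, its column $-i$ is $h(\Lambda^{i\,\tw})\otimes\kk u^{d-i}$. Since $\Theta$ is natural and preserves cup products, it embeds in this page the complex
\[
\Lambda^d(E)\to\Lambda^{d-1}(E)\,u\to\cdots\to\Lambda^0(E)\,u^d ,
\]
whose differential is, up to sign, contraction with the augmentation of $E$ (lemma \ref{lem:degreeone}). The homology of this complex is $\Lambda^d(eE)$, in column $-d$. By the induction hypothesis, the quotient complex is $Z$, also in column $-d$. So the second page has a single column, and
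\begin{equation}\label{eq:first}
[h(T^{d\ell})]=t^{-d}\big([\Lambda^d(eE)]+[Z]\big).
\end{equation}

The complex $(K^{d\ell})^\#$ is also quasi-isomorphic to $T^{d\ell}$. Its term of degree $i$ is $\Lambda^{i\,\tw}\otimes\Gamma_q^{(d-i)\ell}$. Up to sign, its differential splits off a factor $\Gamma_q^\ell$, applies $\varphi^\#$ to it, and multiplies the result into the exterior factor. By lemmas \ref{lem:SGamma} and \ref{lem:degreeone}, the corresponding first page contains the complex
\[
\Lambda^0(E)\,z_d\to\Lambda^1(E)\,z_{d-1}\to\cdots\to\Lambda^d(E),
\]
whose differentials are non-zero multiples of the exterior product with $e^{\ell-1}$. The homology of this complex is $\Lambda^d(E/\kk e^{\ell-1})$, in column $d$. The quotient complex is $Z$, also in column $d$. Hence
\begin{equation}\label{eq:second}
[h(T^{d\ell})]=t^{d}\big([\Lambda^d(E/\kk e^{\ell-1})]+[Z]\big).
\end{equation}

Multiplication by $e$ is an isomorphism $E/\kk e^{\ell-1}\to eE$ of degree $2$. Therefore
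\[
[\Lambda^d(eE)]=t^{2d}\,[\Lambda^d(E/\kk e^{\ell-1})].
\]
Comparing \eqref{eq:first} and \eqref{eq:second}, we find $(t^d-t^{-d})[Z]=0$. So $Z=0$.

\medskip\noindent\textbf{Step 3: bijectivity for $G=\Lambda^d$ and all $n$.}
By step 2 and the induction hypothesis, $\dim h(\Lambda^{a\,\tw})=\binom\ell a$ for all $a\le d$. The second part of lemma \ref{lem:kunneth} gives
\[
\dim h_n(\Lambda^{d\,\tw})=\sum_{\mu_1+\cdots+\mu_n=d}\ \prod_{i=1}^n\binom{\ell}{\mu_i}=\binom{n\ell}{d}=\dim\Lambda^d(E\otimes\kk^n).
\]
So the injection of step 1 is bijective.

\medskip\noindent\textbf{Step 4: the general case.}
By steps 1 and 3, $\Theta$ is bijective when $F$ is projective and $G\in\W_d$. It is a morphism of cohomological functors in each variable. The projectives generate $\Db(\Pc^d)$ as a thick subcategory by (P3), and so does $\W_d$ by \eqref{eq:tilting}. The five lemma completes the induction.
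\end{proof}

\section{Iterated twists and examples}\label{sec:iterated}

Assume that $p>0$. All the preceding results apply in particular to $q=1$ and $\ell=p$. We write $\bar\eps_j$, $\bar\theta$ and $\bar\Theta$ for the maps obtained in that case.

\begin{proof}[Proof of theorem \ref{main-r}]
For $M\in\Db(\Pc(J))$ and $j\in J$, define natural endomorphisms of $(\delta M)^{(r)_q}$ by
\[
\eps_{j,s}(M)=\begin{cases}
\big(\bar\eps_j(M^{(s)})\big)^{(r-1-s)_q}&\text{if }0\le s\le r-2,\\
\eps_j(M^{(r-1)})&\text{if }s=r-1.
\end{cases}
\]
The classical twist commutes with $\delta$, $f_*$ and $\boxtimes$. So for each $s$, these endomorphisms satisfy (a), (c) and (d) of proposition \ref{prop:eps}. If $M$ has degree $d$ in $V_j$, then $\eps_{j,s}(M)$ has degree $2p^sd$. It is the identity if $d=0$. If $d>0$, then its $p$-th power vanishes for $s\le r-2$, and its $\ell$-th power vanishes for $s=r-1$.

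We claim that $\eps_{j,s}$ and $\eps_{j',s'}$ also commute when $s<s'$. By (e), we have $\eps_{j,s}(M)=(\delta g)^{(r-s')_q}$ for some endomorphism $g$ of $M^{(s')}$ in $\Db(\Pc(J))$. On the other hand, $\eps_{j',s'}(M)$ is the value at $M^{(s')}$ of a natural endomorphism of the functor $N\mapsto(\delta N)^{(r-s')_q}$. The claim is its naturality with respect to $g$.

For a monomial $b=\prod_se_s^{i_s}$ of $\kk[e_0,\dots,e_{r-1}]$, put $\eps_j^b=\prod_s(\eps_{j,s})^{i_s}$. These endomorphisms are natural, commute with each other, are multiplicative in $b$, and satisfy (c) and (d). If $b$ vanishes in $E_r$, then $\eps_j^b$ vanishes on functors of positive degree in $V_j$. Nothing else is used in section \ref{sec:theta}. So lemma \ref{lem:theta} and proposition \ref{prop:products} hold with $E_r$ and $(r)_q$ in place of $E_1$ and $(1)_q$. We obtain a natural graded map $\Theta_r(x)=\theta^r_G\circ x^{(r)_q}$ compatible with both products, where $\theta^r_G$ is attached to the monomial basis of $E_r$.

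We prove that $\Theta_r$ is bijective by induction on $r$, the case $r=1$ being theorem \ref{main}. For $r\ge2$, write $E_r=U\otimes U'$, where $U$ is generated by $e_1,\dots,e_{r-1}$ and $U'$ by $e_0$. Let $\bb$ and $\bb'$ be their monomial bases. Shifting the indices of the generators identifies $(G_U)^{(1)}$ with $(G^{(1)})_{E_{r-1}}$ as graded functors. By the definitions,
\[
\theta_\bb(G)=\theta^{r-1}_{G^{(1)}},\qquad\theta_{\bb'}(G_U)=(\bar\theta_{G_U})^{(r-1)_q}.
\]
By lemma \ref{lem:theta}(3), the composite of these two morphisms is $\theta^r_G$. So $\Theta_r$ is the composite
\[
\Ext^*_\Pc\big(F,(G_U)_{U'}\big)\xrightarrow{\ \bar\Theta\ }\Ext^*_\Pc\big(F^{(1)},(G^{(1)})_{E_{r-1}}\big)\xrightarrow{\ \Theta_{r-1}\ }\Ext^*_{\Pq}\big(F^{(r)_q},G^{(r)_q}\big).
\]
The first map is bijective by theorem \ref{main} for $q=1$, and the second by induction.

Finally, $\Ext^*_\Pc(I,I_{E_r})=E_r$, and on this space $\star$ is the multiplication of $E_r$.
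\end{proof}

We close with some computations. In the first two, $p=0$ is allowed if $r=1$.

\begin{example}
Since $\Gamma^d$ is projective and represents evaluation at $\kk$, we have for every $G\in\Pc^d$
\[
\Ext^*_{\Pq}(\Gamma^{d\,(r)_q},G^{(r)_q})\simeq G(E_r).
\]
\end{example}

\begin{example}
The functor $\Lambda^d_{E_r}$ is the sum of the $\Lambda^\mu$, where $\mu$ runs over the compositions of $d$ indexed by the monomial basis of $E_r$. Each $\Ext^*_\Pc(\Lambda^d,\Lambda^\mu)$ is a line in degree $0$, spanned by the coproduct. The strict polynomial structure of $\Lambda^d$ gives a map $\Gamma^d(E_r)\to\Hom_\Pc(\Lambda^d,\Lambda^d_{E_r})$ which is multiplicative for $\star$. It sends the basis of divided monomials to these coproducts, so it is bijective. We get an isomorphism of algebras
\[
\Ext^*_{\Pq}(\Lambda^{d\,(r)_q},\Lambda^{d\,(r)_q})\simeq\Gamma^d(E_r)=(E_r^{\otimes d})^{\mathfrak S_d}.
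\]
For $r=1$ this is example \ref{ex:intro}.
\end{example}

\begin{example}
Let $p>0$. By the bar resolution of $\Lambda^p$, the space $\Ext^*_\Pc(S^p,\Lambda^p)$ is the weight $p$ part of the bar homology of a divided power algebra on one generator. It is therefore a line in each of the degrees $p-2$ and $p-1$, and zero elsewhere. If $\mu$ is a composition of $p$ with at least two non-zero parts, then $\Ext^*_\Pc(S^p,\Lambda^\mu)$ is a line in degree $0$ when all $\mu_i\le1$, and is zero otherwise. Theorem \ref{main} gives the Poincar\'e polynomial
\[
\big[\Ext^*_{\Pq}(S^{p\,\tw},\Lambda^{p\,\tw})\big]=[\Lambda^p(E_1)]+(t^{p-2}+t^{p-1})\sum_{i=0}^{\ell-1}t^{2pi}.
\]
Here classes of odd degree occur, which never happens for functors of degree $d$ with $d!$ invertible.
\end{example}

\begin{thebibliography}{99}

\bibitem{Brundan} J. Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, Pacific J. Math. 336 (2025), 63--112; arXiv:2407.07228.

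\bibitem{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof and V. Ostrik, \emph{Semisimplification of the category of tilting modules for $GL_n$}, Adv. Math. 375 (2020).

\bibitem{CKM} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).

\bibitem{Ch1} M. Cha{\l}upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015).

\bibitem{Ch2} M. Cha{\l}upnik, \emph{Affine strict polynomial functors and formality}, arXiv:1411.3404.

\bibitem{D1} T. Deturck, \emph{Ext-group in the category of quantum polynomial functors via the quantum Frobenius twist}, arXiv:2506.05827.

\bibitem{D2} T. Deturck, \emph{Quantum Troesch complexes}, arXiv:2605.19636.

\bibitem{DD} R. Dipper and S. Donkin, \emph{Quantum $GL_n$}, Proc. London Math. Soc. 63 (1991).

\bibitem{DonkinTilting} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993).

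\bibitem{DonkinBook} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem{FFSS} V. Franjou, E. Friedlander, A. Scorichenko and A. Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999).

\bibitem{FS} E. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem{HY} J. Hong and O. Yacobi, \emph{Quantum polynomial functors}, J. Algebra 479 (2017).

\bibitem{Lusztig} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{McGerty} K. McGerty, \emph{Generalized $q$-Schur algebras and quantum Frobenius}, Adv. Math. 214 (2007).

\bibitem{Miyashita} Y. Miyashita, \emph{Tilting modules of finite projective dimension}, Math. Z. 193 (1986).

\bibitem{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991), no. 439.

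\bibitem{Totaro} B. Totaro, \emph{Projective resolutions of representations of $GL(n)$}, J. Reine Angew. Math. 482 (1997).

\bibitem{TouzeUniversal} A. Touz\'e, \emph{Universal classes for algebraic groups}, Duke Math. J. 151 (2010).

\bibitem{TouzeTroesch} A. Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{TouzeTwisting} A. Touz\'e, \emph{A construction of the universal classes for algebraic groups with the twisting spectral sequence}, Transform. Groups 18 (2013).

\end{thebibliography}

\end{document}
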